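\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sk}{\mathrm{Sk}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dlog}{Derlog}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Towers of Free Divisors]{Degree Counts, Schur Complements and Towers of Free Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Damon and Pike that block representations yield towers of free divisors, including their explicit towers on symmetric, general and skew-symmetric matrices. For the linear towers we examine the group action at a single matrix and count degrees or characters. The block structure then comes as a consequence. For the nonlinear tower we show that each Pfaffian vector field is a multiple of an Euler field in the entries of a Schur complement. This removes the Lie bracket calculation on which the original proof depends.
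\end{abstract}

\maketitle

\section*{Introduction}

In this paper we simplify the proof of a theorem of Damon and Pike \cite{DP} which completes varieties of singular matrices to free divisors. The theorem has a general part and an explicit part. The general part says that the complement of the open orbit of a ``block representation'' is a linear free divisor, and that in a tower of such representations each divisor is built from the preceding one \cite[Theorems 2.9, 4.3]{DP}. The explicit part supplies the towers. There are linear ones attached to Cholesky-type factorizations \cite[Theorems 6.2, 7.1]{DP}, and a nonlinear one on skew-symmetric matrices \cite[Theorem 8.1]{DP}. We prove all five statements, including the ``free*'' cases, without using any lemma of \cite{DP}.

Nearly all of the work lies in the explicit part. For a linear tower, Damon and Pike determine invariant subspaces and their kernels, compute the diagonal blocks of a Saito matrix, and assemble the results by an inductive extension theorem. For the nonlinear tower they must also show that their vector fields are closed under Lie bracket. That step is not carried out in \cite{DP}. It is described there as a very lengthy calculation with a Pfaffian identity of Dress and Wenzel \cite{DW}, and is referred to \cite[Appendix A]{P1}.

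We reverse both deductions. In \S\S\ref{S:count}--\ref{S:chol} we find the equation of the divisor first, by showing that one isotropy algebra is zero and then counting. The block structure follows, and no block is ever computed. In \S\ref{S:skew} we prove directly that the nonlinear fields are tangent to the divisor. Up to a factor, each of them rescales a corner of a Schur complement, and every component of the divisor is homogeneous for this rescaling (Proposition \ref{P:euler}). Closure under Lie bracket is then a consequence of the theorem. This is the main new step, and we know of no earlier proof that avoids the brackets. For the general part (Theorem \ref{T:block}) we claim no new idea: it is the argument of \cite{DP}, which takes a few lines once adapted bases and the extension theorem are removed.

The groups, divisors and vector fields are all those of \cite{DP}. The freeness criterion is Saito's \cite{Sa}; the form using degrees is standard, see e.g.\ \cite[Lemma 2.1]{J}. Buchweitz and Mond \cite{BM} applied it to representations, and they compare degrees of semi-invariants in the case of quivers. The symmetric tower was found independently in \cite[Example 5.1]{GMNS}. Counting components by characters goes back to Sato and Kimura \cite{SK}, and Pike \cite{P2} develops it for linear free divisors. A criterion of Brion \cite[Theorem 2.1]{GMS} also avoids the Saito matrix, but it requires an isotropy group on every component of the divisor, and it does not apply to nonlinear fields. We do not treat the auxiliary constructions of \cite[\S\S3, 9]{DP}.

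\section{Preliminaries on Free Divisors, Minors and Pfaffians}
\label{S:prelim}

\subsection*{Saito's Criterion by Degrees}
Let $V=\C^n$, let $\cO=\cO_{V,0}$, and let $f$ be a reduced homogeneous polynomial on $V$. We write $\dlog(f)$ for the $\cO$-module of germs of holomorphic vector fields $\zeta$ with $\zeta(f)\in f\cO$. It is closed under Lie bracket. When it is a free module, $\{f=0\}$ is a \emph{free divisor}, and it is a \emph{linear} one if there is a basis of linear vector fields. By the degree of a homogeneous vector field we mean the degree of its coefficients.

\begin{Lemma}[Saito]
\label{L:saito}
Let $\zeta_1,\dots,\zeta_n\in\dlog(f)$ be homogeneous, and linearly independent at some point of $V$. If $\sum\deg\zeta_i=\deg f$, then they form a basis of $\dlog(f)$.
\end{Lemma}

\begin{proof}
At a point where $f=0$ and $df\neq0$, the fields of $\dlog(f)$ lie in the hyperplane $\ker df$. Such points are dense in $\{f=0\}$, so $f$ divides the determinant of any $n$ of these fields. Comparing degrees, $\det(\zeta_1,\dots,\zeta_n)=cf$ with $c\in\C^*$. By Cramer's rule, any $\zeta\in\dlog(f)$ is uniquely a combination of the $\zeta_i$, with coefficients $\det(\zeta_1,\dots,\zeta,\dots,\zeta_n)/cf$. These are holomorphic by the same divisibility.
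\end{proof}

\subsection*{Irreducibility of the Components}
For a matrix $A=(a_{ij})$, let $A_{R,R'}$ be the submatrix with rows $R$ and columns $R'$. For $A$ skew-symmetric, put $\Pf_R(A)=\Pf(A_{R,R})$. We write $[i,j]=\{i,\dots,j\}$, and we let $R_k$ be whichever of $[1,k]$ and $[2,k]$ has even size. The components of our divisors are defined by the following polynomials:
\begin{align*}
d_k&=\det A_{[1,k],[1,k]} &&\text{for $A$ symmetric or general,}\\
\hat d_k&=\det A_{[1,k],[2,k+1]} &&\text{for $A$ general,}\\
Q_k&=\det A_{[1,k],[3,k+2]} &&\text{for $A$ skew-symmetric,}\\
P_k&=\Pf_{R_k}(A)\quad (k\geq2) &&\text{for $A$ skew-symmetric.}
\end{align*}
On $\Sym_m$ and $\Sk_m$, the spaces of symmetric and skew-symmetric $m\times m$ matrices, the coordinates are the $a_{ij}$ with $i\leq j$, respectively $i<j$.

\begin{Lemma}
\label{L:irr}
On each space of matrices, these polynomials are irreducible and pairwise nonproportional.
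\end{Lemma}

\begin{proof}
We use a variant of \cite[Lemma 4.6]{DP}. Let $F$ be homogeneous, and suppose that $F'=\partial_xF$ is irreducible and free of the variables $x,y,z$, while $\partial_y\partial_zF\neq0$. Then $F$ is irreducible. Indeed, $F$ has degree one in $x$, so in a proper factorization one factor is free of $x$ and divides $F'$. This gives $F=F'L$ with $L$ linear, and so $\partial_y\partial_zF=0$.

Our polynomials of degree one are coordinates. For the others we use induction, with empty minors and Pfaffians equal to $1$. If $F_k$ is $d_k$, $\hat d_k$ or $Q_k$, let $x,y,z$ be the entries in positions $(k,k)$, $(k-1,k)$, $(k,k-1)$ of its submatrix. They occur in no other position. Hence $\partial_xF_k=F_{k-1}$ and $\partial_y\partial_zF_k=-F_{k-2}$, with an extra factor $2$ in the symmetric case, where $y=z$. For $P_k$, take $x=a_{k-1,k}$, $y=a_{k-3,k}$, $z=a_{k-2,k-1}$. Then $\partial_xP_k=P_{k-2}$ and $\partial_y\partial_zP_k=P_{k-4}$.

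Finally, order the coordinates by column and then by row. The last ones occurring in $d_k,\hat d_k,Q_k,P_k$ are $a_{kk}$, $a_{k,k+1}$, $a_{k,k+2}$, $a_{k-1,k}$. On each space these tell the polynomials apart.
\end{proof}

\section{Block Representations and Their Towers}
\label{S:block}

Let $V$ be a rational representation of a connected complex linear algebraic group $G$, with $\dim G=\dim V=n$. Each $X\in\g$ gives a linear vector field $\xi_X(v)=Xv$. For $v\in V$ define
\[
\mu_v:\g\to V,\quad X\mapsto Xv,\qquad\qquad \Delta(v)=\det\mu_v .
\]
Determinants of linear maps are understood up to nonzero constants. Thus $\Delta$ is the determinant of the fields $\xi_X$ for a basis of $\g$, and it is homogeneous of degree $n$.

The image of $\mu_v$ is the tangent space to $Gv$, so this orbit is open exactly when $\Delta(v)\neq0$. Suppose $\Delta\not\equiv0$. The connected set $\{\Delta\neq0\}$ is a disjoint union of open orbits, hence a single orbit. Its complement
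\[
\cE=\{\Delta=0\}
\]
is the \emph{exceptional orbit variety}. With the possibly nonreduced equation $\Delta$, it is called a \emph{linear free* divisor} \cite[Remark 1.2]{DP}.

Let $0=W_0\subset\dots\subset W_k=V$ be invariant subspaces, and let $K_j$ be the kernel of the action on $V/W_j$. Its Lie algebra is $\fk_j=\{X:XV\subset W_j\}$, so $\mu_v(\fk_j)\subset W_j$. If $\dim\fk_j=\dim W_j$ for all $j$, the determinant of the filtered map $\mu_v$ is the product of those of its graded pieces:
\begin{equation}
\label{E:prod}
\Delta=p_1\cdots p_k,\qquad p_j(v)=\det\big(\mu_v:\fk_j/\fk_{j-1}\to W_j/W_{j-1}\big).
\end{equation}

\begin{Definition}[{\cite[Definitions 2.4, 4.2]{DP}}]
\label{D:block}
A flag as above defines a \emph{nonreduced block representation} if $\dim\fk_j=\dim W_j$ and $p_j\not\equiv0$ for all $j$. It defines a \emph{block representation} if the $p_j$ are also reduced and pairwise coprime.

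A \emph{tower} is a sequence of representations with compatible inclusions $(G_{\ell-1},V_{\ell-1})\subset(G_\ell,V_\ell)$, starting from $(G_0,V_0)=(\{e\},0)$. It has a \emph{(nonreduced) block structure} if each member is a (nonreduced) block representation whose first subspace $W_1$ and kernel $K_1$ give an isomorphism
\begin{equation}
\label{E:iso}
(G_{\ell-1},V_{\ell-1})\longrightarrow(G_\ell/K_1,\,V_\ell/W_1).
\end{equation}
\end{Definition}

The map defining $p_j(v)$ is the differential of the orbit map of $K_j/K_{j-1}$ in $(v+W_j)/W_{j-1}$. So $p_j\not\equiv0$ is the ``relatively open orbit'' condition of \cite{DP}. As in \cite[Proposition 4.4]{DP}, we disregard finite kernels, such as $\{\pm I\}$ acting on bilinear forms: \eqref{E:iso} is to be an isomorphism on vector spaces and on Lie algebras.

\begin{Thm}[{\cite[Theorems 2.9, 4.3]{DP}}]
\label{T:block}
\hfill
\begin{itemize}
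\item[i)] For a block representation, $\cE$ is a linear free divisor with reduced equation $p_1\cdots p_k$. For a nonreduced one, it is a linear free* divisor with this equation.
\item[ii)] In a tower with a (nonreduced) block structure, i) applies to every $\cE_\ell$, and $V_\ell/W_1\cong V_{\ell-1}$ as representations of $G_{\ell-1}$. If $\pi:V_\ell\to V_{\ell-1}$ is the resulting projection and $\cD_\ell=\{p_1=0\}$, then
\[
\cE_\ell=\cD_\ell\cup\pi^{-1}(\cE_{\ell-1}).
\]
\end{itemize}
\end{Thm}

\begin{proof}
By \eqref{E:prod}, $\Delta=p_1\cdots p_k\not\equiv0$, which is the free* assertion. For a block representation $\Delta$ is reduced. The flows of the $\xi_X$ preserve $\cE$, so $\xi_X\in\dlog(\Delta)$, and Lemma \ref{L:saito} gives i).

In ii), the isomorphism of representations is \eqref{E:iso}. It identifies the map $\g_\ell/\fk_1\to V_\ell/W_1$ induced by $\mu_v$ with $\mu_{\pi(v)}$. Hence $\Delta_\ell=p_1\cdot(\Delta_{\ell-1}\circ\pi)$.
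\end{proof}

\section{Recognizing Block Representations by Counting}
\label{S:count}

We now read \eqref{E:prod} in the other direction: we find $\Delta$ first, and deduce the conditions on the $p_j$. A \emph{relative invariant} is a nonzero polynomial which $G$ multiplies by a character.

\begin{Proposition}
\label{P:count}
Let $G$ and $V$ be as in \S\ref{S:block}, with $\mu_v$ injective for some $v$. Let $f=f_1\cdots f_r$ be a product of pairwise nonproportional irreducible relative invariants.
\begin{itemize}
\item[i)] If $\deg f=n$, then $\Delta=f$, and $\cE$ is a linear free divisor.
\item[ii)] If the character group of $G$ has rank $r$, then the linear free* divisor $\cE$ is the zero set of $f$.
\end{itemize}
\end{Proposition}

\begin{proof}
We have $\Delta\not\equiv0$. Each hypersurface $\{f_i=0\}$ is invariant, so it misses the dense orbit. Thus $f$ divides $\Delta$. In case i) the degrees agree, so $\Delta=f$ is reduced and Lemma \ref{L:saito} applies to the $\xi_X$.

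In case ii), let $f_0$ be any irreducible factor of $\Delta$. The connected group $G$ preserves each component of $\cE$, so $f_0$ is a relative invariant. The characters of $f_0,\dots,f_r$ satisfy a relation, so $\prod_{i=0}^r f_i^{n_i}$ is invariant for some integers $n_i$, not all zero. This function is constant, since there is a dense orbit. By unique factorization, $f_0$ is proportional to one of $f_1,\dots,f_r$.
\end{proof}

\begin{Proposition}
\label{P:retract}
Consider a tower of representations as in \S\ref{S:block}, with every $\Delta_\ell\not\equiv0$. Suppose each inclusion has a left inverse $(G_\ell,V_\ell)\to(G_{\ell-1},V_{\ell-1})$, consisting of a homomorphism and an equivariant linear map. Then the tower has a nonreduced block structure. It has a block structure if every $\Delta_\ell$ is reduced.
\end{Proposition}

\begin{proof}
Take $W_j=\ker(V_\ell\to V_{\ell-j})$. As $\Delta_{\ell-j}\not\equiv0$, the action of $\g_{\ell-j}$ on $V_{\ell-j}$ is faithful. So $\fk_j=\ker(\g_\ell\to\g_{\ell-j})$, which has the same dimension as $W_j$. The case $j=1$ gives \eqref{E:iso}, and the conditions on the $p_j$ follow from \eqref{E:prod}.
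\end{proof}

\section{Cholesky-Type and Modified Cholesky-Type Representations}
\label{S:chol}

We use four connected groups of invertible $m\times m$ matrices:
\begin{itemize}
\item $B_m$, the lower triangular matrices;
\item $N_m$, the unipotent upper triangular matrices;
\item $C_m$, the upper triangular matrices with first row $(1,0,\dots,0)$;
\item $D_m\subset B_m$, the matrices whose successive $2\times2$ diagonal blocks are scalar, with last diagonal entry $1$ if $m$ is odd.
\end{itemize}
A matrix $B$ acts on $\Sym_m$ and $\Sk_m$ by $A\mapsto BAB^T$. A pair $(B,C)$ acts on the space $M_{h,m}$ of $h\times m$ matrices by $A\mapsto BAC^{-1}$. Each row of Table \ref{Tab} is a tower, under the inclusions as upper left corners.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llccc}
 & Factorization & $V$ & $G$ & $f$\\
\hline
a) & Cholesky & $\Sym_m$ & $B_m$ & $\prod_{k\leq m}d_k$\\
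b) & Modified, $h\in\{m-1,m\}$ & $M_{h,m}$ & $B_h\times C_m$ & $\prod_{k\leq h}d_k\prod_{k<m}\hat d_k$\\
c) & LU & $M_{m,m}$ & $B_m\times N_m$ & $\prod_{k\leq m}d_k$\\
d) & Skew-symmetric & $\Sk_m$ & $D_m$ & $\prod_{2k\leq m}P_{2k}$\\
\hline
\end{tabular}
\medskip
\caption{The linear towers and their divisors.}
\label{Tab}
\end{table}

\begin{Thm}[{\cite[Theorems 6.2, 7.1]{DP}}]
\label{T:chol}
In every row of Table \ref{Tab}, $\cE=\{f=0\}$. Rows a) and b) are towers of block representations, and $\cE$ is a linear free divisor with reduced equation $f$. Rows c) and d) are towers of nonreduced block representations, and $\cE$ is a linear free* divisor.
\end{Thm}

\begin{Remark}
\label{R:even}
In row d) the flag is given by the vanishing of upper left corners of even size, as indicated in \cite{DP}. Accordingly, \eqref{E:iso} compares size $m$ with the largest even size below $m$. The equation for this row is written in \cite{DP} with the minors $P_{2k}^2$.
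\end{Remark}

\begin{proof}[Proof of Theorem \ref{T:chol}]
In every row $\dim G=\dim V$. If $B$ is lower triangular and $C$ is upper triangular, then any upper left corner of $BAC$ is the product of the corresponding corners of $B$, $A$ and $C$. So the $d_k$ and $P_{2k}$ are relative invariants. The same holds for the $\hat d_k$ in b), because $C_m$ acts on the columns $2,\dots,m$ by upper triangular matrices. It also follows that passing to upper left corners, of even size in d), gives the left inverses needed in Proposition \ref{P:retract}.

Next we find a matrix $A_0$ with $\mu_{A_0}$ injective.

In a) and c) take $A_0=I$. The equations are $X+X^T=0$, respectively $X=Y$, with $X$ lower triangular and $Y$ strictly upper triangular. They have only the zero solution.

In d) take $A_0$ block diagonal with blocks $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, followed by a zero if $m$ is odd. If $X$ has blocks $X_{ij}$, then $XA_0+A_0X^T$ has the blocks $X_{ij}J$ below the diagonal, and its $2\times2$ diagonal blocks are $2X_{ii}J$. It vanishes only for $X=0$.

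In b) let $A_0$ have $1$ in the positions $(i,i)$ and $(i,i+1)$, and $0$ elsewhere. Here $X$ is lower triangular, and $Y$ is upper triangular with zero first row. With entries out of range read as $0$, the equation $XA_0=A_0Y$ is
\[
x_{ij}+x_{i,j-1}=y_{ij}+y_{i+1,j}\qquad(1\leq i\leq h,\ 1\leq j\leq m).
\]
For $j<i$ the right side is zero, so $X$ is diagonal, by induction on $j$. For $j>i+1$ the left side is zero, so $Y$ is diagonal, by induction on $i$. What remains is the chain $0=y_{11}=x_{11}=y_{22}=x_{22}=\cdots$.

By Lemma \ref{L:irr}, we may now apply Proposition \ref{P:count}. In a) and b), $\deg f$ equals $\binom{m+1}2$, respectively $\binom{h+1}2+\binom m2$, and this is $\dim G$. In c) and d), $G$ is the semidirect product of a unipotent group and a diagonal torus of dimension $m$, respectively $\lfloor m/2\rfloor$. This dimension is the rank of the character group, and it is also the number of factors of $f$. The assertions about $\cE$ follow, and Proposition \ref{P:retract} gives the block structures.
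\end{proof}

In particular $\{f\neq0\}$ is the orbit of $A_0$, which expresses the existence of the factorizations named in the table.

\section{Schur Complements and the Nonlinear Tower}
\label{S:skew}

Let $m\geq3$. Let $G_m=B_1\times B_1\times B_{m-2}\subset B_m$ be embedded block diagonally, and let it act on $\Sk_m$ by $A\mapsto BAB^T$. Following \cite{DP}, let $\cL_m$ be the $\cO$-module generated by the fields $\xi_X(A)=XA+AX^T$, for $X$ in a basis of $\g_m$, together with
\[
\eta_k=\sum_{k<p<q\leq m}\Pf_{R_k\cup\{p,q\}}(A)\,\frac{\partial}{\partial a_{pq}},\qquad 2\leq k\leq m-2 .
\]
The number of generators is $2+\binom{m-1}2+(m-3)=\binom m2=\dim\Sk_m$.

For infinite dimensional Lie algebras, \emph{solvable} has the meaning used in the proof of \cite[Lemma 8.7]{DP}. It asks for a descending chain of subalgebras, possibly infinite, which starts with the whole algebra and has zero intersection, and in which every term is an ideal of its predecessor with abelian quotient.

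\begin{Thm}[{\cite[Theorem 8.1]{DP}}]
\label{T:skew}
The polynomial
\[
f=\prod_{j=1}^{m-2}Q_j\cdot\prod_{j=2}^{m}P_j
\]
is a reduced equation of a free divisor in $\Sk_m$, and the generators of $\cL_m$ form a basis of $\dlog(f)$. Moreover, $\cL_m$ is a solvable Lie algebra.
\end{Thm}

The main point is that the $\eta_k$ are tangent to the divisor. A small case shows why.

\begin{Example}
On $\Sk_5$, the field $\eta_2$ changes only the third row of the submatrix defining $Q_3$. It differentiates the entry $a_{3q}$ into $a_{12}a_{3q}-a_{13}a_{2q}+a_{23}a_{1q}$, for $q=3,4,5$. Modulo the first two rows, the result is $a_{12}$ times the third row. Hence $\eta_2(Q_3)=P_2Q_3$.
\end{Example}

\subsection*{Pfaffian Vector Fields as Euler Fields}

\begin{Proposition}
\label{P:euler}
The field $\eta_k$ annihilates $Q_j$ and $P_j$ for $j\leq k$. For $j>k$,
\[
\eta_k(Q_j)=(j-k)\,P_kQ_j,\qquad \eta_k(P_j)=\Big\lfloor\frac{j-k}2\Big\rfloor P_kP_j .
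\]
\end{Proposition}

\begin{proof}
Call the set of positions $(p,q)$ with $p,q>k$ the \emph{corner}. For $j\leq k$, neither $Q_j$ nor $P_j$ involves a corner entry, which gives the first claim.

To treat both parities together, border $A$ by a row and a column numbered $0$, with $a_{01}=-a_{10}=1$ and all other new entries zero. Then $\Pf_{[0,j]}(A)=P_j$ for odd $j$. Put $R=R_k$. It suffices to work where $P_k\neq0$, and there we form the Schur complement
\[
S=(s_{pq})=A-A_{*,R}\,(A_{R,R})^{-1}A_{R,*},
\]
where $*$ stands for all indices. It is skew-symmetric, and its rows and columns in $R$ are zero. Each row of $S$ is the same row of $A$ minus a combination of the rows in $R$.

Let $R'\supset R$ have even size. Apply these row operations to the rows in $R'\setminus R$, and then the matching column operations. This turns $A_{R',R'}$ into the direct sum of $A_{R,R}$ and $S_{R'\setminus R,R'\setminus R}$, without changing its Pfaffian. Since $R$ is an interval of even length, no sign arises, and we obtain the classical formula
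\begin{equation}
\label{E:schur}
\Pf_{R'}(A)=P_k\cdot\Pf_{R'\setminus R}(S).
\end{equation}
Taking $R'=R\cup\{p,q\}$ shows that
\[
\eta_k=P_k\,\varepsilon,\qquad\text{where}\quad \varepsilon=\sum_{k<p<q}s_{pq}\frac{\partial}{\partial a_{pq}} .
\]
Now $A-S$ does not depend on the corner entries of $A$. So $\varepsilon(s_{pq})=s_{pq}$ in the corner, while $\varepsilon$ annihilates all entries of $A$ and $S$ outside it. Thus $\varepsilon$ is the Euler field in the corner entries of $S$. It remains to see that $Q_j$ and $P_j$ are homogeneous in these entries, of the stated degrees.

The rows defining $Q_j$ include $R$. We may therefore replace the rows $k+1,\dots,j$ by those of $S$. The new rows vanish in the columns $[3,k]\subset R$, and their other entries lie in the corner. The first $k$ rows do not meet the corner. So $Q_j$ has degree $j-k$.

For $P_j$, write $R=[e,k]$, and let $R'$ be whichever of $[e,j]$ and $[e-1,j]$ has even size. Then $R'$ is $R_j$ or $[0,j]$, so $\Pf_{R'}(A)=P_j$. The set $R'\setminus R$ consists of $[k+1,j]$ and at most one other index. Hence each of its perfect matchings has exactly $\lfloor(j-k)/2\rfloor$ pairs in the corner. By \eqref{E:schur}, this is the degree of $P_j$.
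\end{proof}

\subsection*{Freeness and Solvability}

\begin{proof}[Proof of Theorem \ref{T:skew}]
By Lemma \ref{L:irr}, $f$ is reduced. We check the hypotheses of Lemma \ref{L:saito}.

\emph{Tangency.} Proposition \ref{P:euler} gives $\eta_k\in\dlog(f)$. If $B\in G_m$, and $R,R'$ are intervals beginning at $1$, $2$ or $3$, then
\[
(BAB^T)_{R,R'}=B_{R,R}\,A_{R,R'}\,(B_{R',R'})^T .
\]
So the $P_j$ and $Q_j$ are relative invariants, and $\xi_X\in\dlog(f)$.

\emph{Degrees.} The factors $Q_1,\dots,Q_{m-2},P_2,P_3$ have total degree $\binom{m-1}2+2=\dim G_m$, and $\deg P_{k+2}=\deg\eta_k$. So the degrees of the generators add up to $\deg f$.

\emph{Independence.} We eliminate column by column, in the triangular order of \cite[Proposition 8.6]{DP}. Suppose that $f(A)\neq0$ and
\[
XA+AX^T+\sum_kc_k\eta_k(A)=0\qquad(X\in\g_m,\ c_k\in\C).
\]
The entries with $p<q\leq3$ read $(x_{pp}+x_{qq})a_{pq}=0$. Since $a_{12}a_{13}a_{23}=P_2Q_1P_3\neq0$, the first three rows of $X$ vanish. Let $q\geq4$, and assume that the first $q-1$ rows of $X$ vanish and that $c_k=0$ for $k<q-2$. The entries $(p,q)$ with $p\leq q-2$ then read
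\[
\sum_{j=3}^qa_{pj}x_{qj}=0 .
\]
This system has determinant $Q_{q-2}\neq0$, so row $q$ of $X$ vanishes. The entry $(q-1,q)$ now reads $c_{q-2}P_q=0$. By induction, $X=0$ and every $c_k=0$.

Lemma \ref{L:saito} shows that the generators form a basis of $\dlog(f)$. In particular, $\cL_m=\dlog(f)$ is free of rank $\binom m2$ and closed under Lie bracket.

For solvability, let $\cL^{(i)}\subset\cL_m$ consist of the fields vanishing to order at least $i+1$ at $0$. Then $\cL^{(0)}=\cL_m$, $\bigcap_i\cL^{(i)}=0$ and $[\cL^{(i)},\cL^{(j)}]\subset\cL^{(i+j)}$. So the $\cL^{(i)}$ are ideals, and $\cL^{(i)}/\cL^{(i+1)}$ is abelian for $i\geq1$. The $\eta_k$ lie in $\cL^{(1)}$, so $\cL^{(0)}/\cL^{(1)}$ is a quotient of the triangular Lie algebra $\g_m$. Inserting the preimages of its derived series gives the required chain.
\end{proof}

\begin{thebibliography}{GMNS}

\bibitem[BM]{BM} R.-O. Buchweitz and D. Mond, \emph{Linear free divisors and quiver representations}, in Singularities and Computer Algebra, London Math. Soc. Lecture Note Ser. 324, Cambridge Univ. Press, 2006, 41--77.

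\bibitem[DP]{DP} J. Damon and B. Pike, \emph{Solvable groups, free divisors and nonisolated matrix singularities I: Towers of free divisors}, Ann. Inst. Fourier \textbf{65} (2015), 1251--1300; arXiv:1201.1577.

\bibitem[DW]{DW} A. Dress and W. Wenzel, \emph{A simple proof of an identity concerning Pfaffians of skew symmetric matrices}, Adv. Math. \textbf{112} (1995), 120--134.

\bibitem[GMNS]{GMNS} M. Granger, D. Mond, A. Nieto-Reyes and M. Schulze, \emph{Linear free divisors and the global logarithmic comparison theorem}, Ann. Inst. Fourier \textbf{59} (2009), 811--850.

\bibitem[GMS]{GMS} M. Granger, D. Mond and M. Schulze, \emph{Free divisors in prehomogeneous vector spaces}, Proc. London Math. Soc. \textbf{102} (2011), 923--950.

\bibitem[J]{J} M. Janasz, \emph{Geometry of some determinantal arrangements}, arXiv:2610.13291.

\bibitem[P1]{P1} B. Pike, \emph{Singular Milnor numbers of non-isolated matrix singularities}, Ph.D. thesis, University of North Carolina at Chapel Hill, 2010.

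\bibitem[P2]{P2} B. Pike, \emph{Additive relative invariants and the components of a linear free divisor}, arXiv:1401.2976.

\bibitem[Sa]{Sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem[SK]{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\end{thebibliography}

\end{document}
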